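\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hinf}{h_\infty}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ee}{\hfill$\Diamond$\end{example}}

\begin{document}

\title{Coarse entropy of group endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geller and Misiurewicz expressed the coarse entropy of a linear map of
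$\R^q$ in terms of its eigenvalues. We compute the coarse entropy of
all continuous endomorphisms of almost connected locally compact
groups, in particular of connected Lie groups, and of all endomorphisms
of finitely generated linear or elementary amenable groups. After a
natural reduction, the eigenvalue formula holds if the group has
polynomial growth, and the entropy is infinite otherwise. This
dichotomy fails for general groups: we construct a finitely generated
group of exponential growth with an automorphism of coarse entropy
zero. The construction also gives a cancellative semigroup of
subexponential growth whose group of quotients has exponential growth,
which answers a question of Grigorchuk.
\end{abstract}

\maketitle

\section{Introduction}

For a linear map $D$ of a finite dimensional real space, let
$\Lambda(D)$ be the product of the numbers $\max(1,|\lambda|)$ over the
eigenvalues $\lambda$ of $D$, counted with multiplicity. Bowen~\cite{B}
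proved that an endomorphism $\phi$ of a Lie group has topological
entropy $\log\Lambda(d\phi)$. Geller and Misiurewicz~\cite{GM}
introduced a large scale counterpart of topological entropy, the coarse
entropy $\hinf$, and showed that $\hinf(D)=\log\Lambda(D)$ for linear
maps of $\R^q$. Later, Sawicki~\cite{Sa} settled the conjectures on
coarse conjugacy made in~\cite{GM}, and Geller, Misiurewicz and
Sawicki~\cite{GMS} studied isometries. All isometries of a given space
have the same coarse entropy, either zero or infinity. For Cayley graphs
these two cases correspond to subexponential and exponential growth.

In this paper we find the coarse version of Bowen's theorem, and
determine how far it extends to discrete groups. Let $\phi$ be a
continuous endomorphism of a group that is almost connected and locally
compact, or finitely generated and linear, or finitely generated and
elementary amenable. Once we discard the part of the group that is
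eventually killed by $\phi$ and the part that is bounded, only two
things can happen. Either the remaining group has polynomial growth and
$\hinf(\phi)$ is given by the eigenvalue formula, or it has exponential
growth and $\hinf(\phi)=\infty$ (Theorems~\ref{lie} and~\ref{fg}).

Together with~\cite{GMS}, this suggests that every automorphism of a
finitely generated group of exponential growth has infinite coarse
entropy. We prove this for nonamenable groups, but show that in general
the entropy can even be zero (Theorem~\ref{zero}). As a byproduct, we
answer a question of Grigorchuk~\cite[Problem~5]{Gr3} on the growth of
cancellative semigroups (Corollary~\ref{semi}).

Our first step identifies the coarse entropy of an endomorphism with its
algebraic entropy (see~\cite{DG,V}), so the results apply to that
invariant as well. The closest earlier results on algebraic entropy are
the eigenvalue formulas for abelian groups~\cite{GV,V}, the work on
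additivity for nilpotent groups~\cite{Sh}, and the theorem of Giordano
Bruno and Spiga~\cite{GS} that an endomorphism of an elementary amenable
group has either polynomial or exponential growth. The last theorem
concerns the boundary between zero and positive entropy, while ours
concern the boundary between finite and infinite entropy.

In Section~2 we prove a volume formula for $\hinf$ and collect its
consequences. In Section~3 we treat Lie groups and almost connected
groups, and in Section~4 finitely generated groups. In Section~5, which
uses only the volume formula, we construct the counterexample.

\section{Volume formula}

Let $f$ be a map of a metric space to itself. A
\emph{$\delta$-pseudoorbit} of length $n$ is a sequence
$(x_0,\dots,x_n)$ with $d(f(x_i),x_{i+1})\le\delta$ for all $i<n$. We
compare pseudoorbits in the maximum metric. Fix $x_0$, and let
$s(f,n,R,\delta)$ be the supremum of the sizes of $R$-separated sets of
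such pseudoorbits. The \emph{coarse entropy} of $f$ is
\[
\hinf(f)=\lim_{\delta\to\infty}\lim_{R\to\infty}\limsup_{n\to\infty}
\frac1n\log s(f,n,R,\delta).
\]
It does not depend on $x_0$. Note that $s$ is nonincreasing in $R$ and
nondecreasing in $\delta$. A map is \emph{controlled} if the distance
between the images of two points is bounded by an increasing function of
the distance between the points. We use three results of~\cite{GM}.
\begin{enumerate}[(E1)]
\item If $\Phi$ is a coarse embedding and $\Phi\circ f$ is at bounded
distance from $g\circ\Phi$, then $\hinf(f)\le\hinf(g)$. Equality holds
if $\Phi$ is a coarse equivalence and $g$ is controlled (Theorem~3.1,
Proposition~2.8, Corollary~3.2).
\item If $f$ is controlled and $m\ge1$, then $\hinf(f^m)=m\hinf(f)$
(Theorem~3.6).
\item If $D:\R^q\to\R^q$ is linear, then $\hinf(D)=\log\Lambda(D)$
(Theorem~4.3).
\end{enumerate}

In this section $G$ is a $\sigma$-compact locally compact group and
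$\phi$ is a continuous endomorphism of $G$. We give $G$ a left invariant
metric whose bounded sets are exactly the relatively compact ones. Such
metrics exist, and any two are coarsely equivalent~\cite[Chapter~4]{CH}.
Examples are left invariant Riemannian metrics on connected Lie groups
and word metrics on finitely generated groups. Continuous homomorphisms
are controlled, so by (E1) the number $\hinf(\phi)$ does not depend on
the metric. Pseudoorbits will always start at the identity $e$.

For a nonempty compact set $B\subset G$ put
\[
T_n(B)=\phi^{n-1}(B)\cdots\phi(B)B.
\]
Let $\mu$ be a left Haar measure. Fix a compact neighborhood $U$ of $e$,
and let $\cov(E)$ be the least number of left translates of $U$ that
cover $E$. If $C$ is compact, then $\cov(EC)\le\cov(E)\cov(UC)$.

\begin{theorem}\label{vol}
We have
\[
\hinf(\phi)=\sup_B\limsup_{n\to\infty}\frac1n\log\cov(T_n(B))
=\sup_B\limsup_{n\to\infty}\frac1n\log\mu(T_n(B)).
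\]
\end{theorem}

\begin{proof}
Take a compact symmetric neighborhood $V$ of $e$ with $V^2\subset U$.
For compact $E$, a maximal family of disjoint sets $gV$ with $g\in E$
shows that $\cov(E)\le\mu(EV)/\mu(V)$. Also $\mu(E)\le\mu(U)\cov(E)$ and
$T_n(B)V\subset T_n(BV)$. Therefore the two suprema are equal. Call
their value $h$.

If $B$ lies in the $\delta$-ball about $e$, then every point of $T_n(B)$
is the last term of a $\delta$-pseudoorbit of length $n$. Hence $T_n(B)$
is covered by $s(\phi,n,R,\delta)$ balls of radius $R$, and
$h\le\hinf(\phi)$.

For the opposite inequality we code pseudoorbits by blocks, as
in~\cite[Lemma~4.2]{GM}. Let $B$ contain $U$ and the $\delta$-ball about
$e$. Fix $m$, and choose $A$ with $T_{m+1}(B)\subset AU$ and
$|A|=\cov(T_{m+1}(B))$. Given a $\delta$-pseudoorbit $(x_i)$, we define
$y_j$ with $x_{jm}\in y_jB$, starting from $y_0=e$. Once $y_j$ is
defined, we have
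\[
x_{jm+i}\in\phi^i(y_j)T_{i+1}(B)\qquad(0\le i\le m).
\]
Thus we can take $y_{j+1}=\phi^m(y_j)a_{j+1}$ with $a_{j+1}\in A$. The
same formula shows that pseudoorbits with the same code $(a_j)$ are at
distance at most the diameter of $T_m(B)$. For larger $R$ we get
$s(\phi,n,R,\delta)\le|A|^{n/m}$, so
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\frac1n\log s(\phi,n,R,\delta)
\le\frac1m\log\cov(T_{m+1}(B)).
\]
Letting $m$ and then $\delta$ go to infinity gives $\hinf(\phi)\le h$.
\end{proof}

Inversion turns $T_n(B^{-1})$ into $B\phi(B)\cdots\phi^{n-1}(B)$ and
$\mu$ into a right Haar measure. Thus the last expression in the theorem
is the algebraic entropy of $\phi$. Below, a subgroup $H$ is
\emph{invariant} if $\phi(H)\subset H$.

\begin{lemma}\label{basic}
\begin{enumerate}[{\rm(a)}]
\item Restriction to a closed invariant subgroup $H$ does not increase
$\hinf$. It preserves $\hinf$ if $H$ is cocompact or contains
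$\phi^k(G)$ for some $k$.
\item Passing to the quotient by a closed normal invariant subgroup $N$
does not increase $\hinf$. It preserves $\hinf$ if $N$ is compact.
\item For $g\in G$ and $m\ge1$, the map $x\mapsto g\phi^m(x)g^{-1}$ has
coarse entropy $m\hinf(\phi)$.
\item If $G$ is discrete, then passing to $G/\bigcup_k\ker\phi^k$
preserves $\hinf$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The inequality and the cocompact case follow from (E1). If
$\phi^k(G)\subset H$, apply Theorem~\ref{vol} to the identity
$T_{n+k}(B)=T_n(\phi^k(B))\,T_k(B)$.

(b) Every compact subset of $G/N$ is the image of a compact subset of
$G$, and covers project to covers. If $N$ is compact, the projection is
a coarse equivalence.

(c) By (E2) we may assume that $m=1$. The set $T_n(B)$ for the new map
is the left translate by $g\phi(g)\cdots\phi^{n-1}(g)$ of the set
$T_n(g^{-1}B)$ for $\phi$.

(d) Let $B$ be finite with $e\in B$, and let $\bar B$ be its image in
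the quotient. Given $m$, there is $k$ such that
$|\phi^k(T_m(B))|\le|T_m(\bar B)|$. Since $T_{jm}(B)$ is a product of
$j$ images of $T_m(B)$ under powers of $\phi$, we get
\[
|T_{jm+k}(B)|=|\phi^k(T_{jm}(B))\,T_k(B)|\le|T_m(\bar B)|^j\,|T_k(B)|.
\]
Let $j$ and then $m$ go to infinity, and use (b).
\end{proof}

\begin{lemma}\label{ext}
Let $N$ be a closed normal invariant subgroup, and let $\phi'$ and
$\phi''$ be the maps induced on $N$ and $G/N$. Assume that for every
compact $E\subset N$ the set $\bigcup_{g\in G}gEg^{-1}$ is bounded. Then
$\hinf(\phi)\le\hinf(\phi')+\hinf(\phi'')$.
\end{lemma}

\begin{proof}
Fix $\delta,R,S>0$. The $\delta$-pseudoorbits of $\phi$ project to
$\delta''$-pseudoorbits of $\phi''$, where $\delta''$ depends only on
$\delta$. Hence those of length $n$ fall into at most
$s(\phi'',n,R,\delta'')$ classes, such that the projections of the
members of a class are within $2R$ of each other. Fix a member $(y_i)$
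of a class. Every other member can be written as $x_i=z_iy_ic_i$, where
$z_i\in N$, $z_0=c_0=e$, and the $c_i$ lie in a compact set depending
only on $R$. If $x_{i+1}=\phi(x_i)b_i$ and $y_{i+1}=\phi(y_i)b_i'$, then
\[
\phi(z_i)^{-1}z_{i+1}=\phi(y_i)\,\bigl(\phi(c_i)\,b_i\,c_{i+1}^{-1}\,
(b_i')^{-1}\bigr)\,\phi(y_i)^{-1}.
\]
The middle factor lies in a compact subset of $N$. By the assumption,
$(z_i)$ is a $\delta'$-pseudoorbit of $\phi'$, where $\delta'$ depends
only on $\delta$ and $R$.

For two members of the class we have
$x_i^{-1}\tilde x_i=c_i^{-1}y_i^{-1}(z_i^{-1}\tilde z_i)y_i\tilde c_i$.
Thus, again by the assumption, if $(z_i)$ and $(\tilde z_i)$ are within
$S$ of each other, then the distance between $(x_i)$ and $(\tilde x_i)$
is less than some $R'$ depending only on $R$ and $S$. Therefore
\[
s(\phi,n,R',\delta)\le s(\phi'',n,R,\delta'')\,s(\phi',n,S,\delta').
\]
Take exponential growth rates in $n$, and let first $S$, then $R$, and
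finally $\delta$ go to infinity.
\end{proof}

\section{Lie groups}

A connected Lie group $L$ is of \emph{type R} if all eigenvalues of all
maps $\Ad(g)$, $g\in L$, have modulus $1$. By the theorem of
Guivarc'h~\cite{Gu} and Jenkins~\cite{J}, groups of type R have
polynomial growth and all other connected Lie groups have exponential
growth. We begin with automorphisms.

\begin{lemma}\label{upper}
If $\psi$ is an automorphism of a connected Lie group $L$ of type R,
then $\hinf(\psi)\le\log\Lambda(d\psi)$.
\end{lemma}

\begin{proof}
We use induction on the dimension. A semisimple group of type R is
compact, and then $\hinf(\psi)=0$. If $L$ is not semisimple, let $A$ be
the closure of the last nontrivial term of the derived series of its
radical. This is a connected abelian characteristic subgroup. If $A$
contains a nontrivial torus, let $N$ be its maximal torus. Otherwise $A$
is a vector group, and we let $N$ be a minimal nonzero subspace
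invariant under $\psi$ and all conjugations.

In the second case, $N$ is irreducible for the group generated by
$\Ad(L)$ and $d\psi$, in which $\Ad(L)$ is normal. By Clifford's theorem
$\Ad(L)$ acts on $N$ completely reducibly. Hence the algebra spanned by
the maps $\Ad(g)|_N$ is semisimple, and its trace form is nondegenerate.
Since $|\tr(\Ad(g)\Ad(g')|_N)|\le\dim N$ for all $g,g'$, the maps
$\Ad(g)|_N$ form a bounded set.

Thus in both cases Lemma~\ref{ext} applies. The desired inequality holds
on $N$, by compactness or by (E3), and it holds on $L/N$ by induction.
It remains to note that $\Lambda(d\psi)$ is the product of the
corresponding numbers for $N$ and $L/N$.
\end{proof}

\begin{lemma}\label{lower}
If $\psi$ is an automorphism of a connected Lie group $L$ whose center
contains no nontrivial torus, then $\hinf(\psi)\ge\log\Lambda(d\psi)$.
\end{lemma}

\begin{proof}
Let $\mathfrak u$ be the subspace of the Lie algebra corresponding to
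the eigenvalues of $d\psi$ of modulus larger than $1$. The bracket of
the generalized eigenspaces for $\lambda$ and $\lambda'$ lies in the one
for $\lambda\lambda'$. Hence $\mathfrak u$ is a subalgebra, and $\ad X$
is nilpotent for $X\in\mathfrak u$. Let $L^+$ be the connected subgroup
with Lie algebra $\mathfrak u$.

We claim that $L^+$ is closed. The group $\Ad(L^+)$ is connected and
unipotent, so it is closed and simply connected. The identity component
$P$ of its preimage under $\Ad$ is closed in $L$. Its Lie algebra is the
sum of $\mathfrak u$ and the center, so $P$ is nilpotent. The identity
component $Z$ of the center of $L$ is a vector group, and $P/Z$ covers
$\Ad(L^+)$. Therefore $P$ is simply connected. Connected Lie subgroups
of a simply connected nilpotent group are closed, which proves the
claim.

Now $\psi$ restricts to an automorphism of $L^+$ that multiplies Haar
measure by $\Lambda(d\psi)$. If $B$ is a compact neighborhood of $e$ in
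$L^+$, then $T_n(B)\supset\psi^{n-1}(B)$. Apply Theorem~\ref{vol} and
Lemma~\ref{basic}~(a).
\end{proof}

\begin{lemma}\label{trace}
Let $\mathcal G$ be a subgroup of $\GL_q(\R)$ and let $D\in\GL_q(\R)$.
If $\sup_{M\in\mathcal G}\Lambda(MD^m)<\infty$ for every $m\ge1$, then
all eigenvalues of the elements of $\mathcal G$ have modulus $1$.
\end{lemma}

\begin{proof}
For each $m\ge1$ the function $M\mapsto\tr(MD^m)$ is bounded on
$\mathcal G$. By the Cayley--Hamilton theorem, the identity matrix is a
linear combination of $D,\dots,D^q$. Therefore the trace is bounded on
$\mathcal G$. In particular, for $M\in\mathcal G$ the sequence
$(\tr M^j)_{j\in\Z}$ is bounded, and this implies the assertion.
\end{proof}

A locally compact group $G$ is \emph{almost connected} if its quotient
by the identity component is compact. Such a group is $\sigma$-compact
and has a largest compact normal subgroup $K(G)$, and $G/K(G)$ is a Lie
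group with finitely many components (see~\cite{MZ}). For a continuous
endomorphism $\phi$, let $G_k$ be the closure of $\phi^k(G)$. This is
again an almost connected group.

\begin{lemma}\label{core}
For all large $k$, the subgroup $K(G_k)$ is invariant, and $\phi$
induces an automorphism $\psi$ of the identity component $L$ of
$G_k/K(G_k)$.
\end{lemma}

\begin{proof}
Put $K=K(G)$. The groups $G_kK/K$ form a decreasing sequence of closed
subgroups of a Lie group, each with finitely many components, so the
sequence stabilizes. Thus for large $k$ we have
$G_k=G_{k+1}(G_k\cap K)$. The compact group $\phi(K(G_k))$ is normalized
by $\phi(G_k)$, and hence by its closure $G_{k+1}$. Therefore
$\phi(K(G_k))(G_k\cap K)$ is a compact normal subgroup of $G_k$, and
$K(G_k)$ is invariant. The induced endomorphism of $G_k/K(G_k)$ has
dense image. Since $L$ has finite index, $\psi(L)$ is dense in $L$.
Moreover, $K(L)$ is characteristic in $L$, so it is trivial.

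Let $j=\dim L$, and give the dense subgroup $H=\psi^j(L)$ its own Lie
group structure. The map $d\psi$ is invertible on the Lie algebra of
$H$, so $\psi:H\to H$ is a covering. This covering is finite, because
$\pi_1(H)$ is a finitely generated abelian group, and an injective
endomorphism of such a group has image of finite index. Thus
$\psi^j:H\to H$ is proper. It is the composition of the inclusion
$H\to L$ with the continuous map $\psi^j:L\to H$, so the inclusion is
proper too. Hence $H$ is closed, and $H=L$. Finally, $\ker\psi$ is
finite and normal in $L$, so it is trivial.
\end{proof}

\begin{theorem}\label{lie}
Let $\phi$ be a continuous endomorphism of an almost connected locally
compact group, and let $L$ and $\psi$ be as in Lemma~\ref{core}. Then
\[
\hinf(\phi)=\begin{cases}
\log\Lambda(d\psi)&\text{if $L$ has polynomial growth},\\
\infty&\text{otherwise}.
\end{cases}
\]
\end{theorem}

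\begin{proof}
By Lemma~\ref{basic}~(a) and~(b), $\hinf(\phi)=\hinf(\psi)$. Since
$K(L)$ is trivial, Lemma~\ref{lower} applies to every automorphism of
$L$. If $L$ is of type R, the formula follows from Lemmas~\ref{upper}
and~\ref{lower}. In general, Lemmas~\ref{lower} and~\ref{basic}~(c) give
\[
\log\Lambda\bigl(\Ad(g)(d\psi)^m\bigr)\le m\hinf(\psi)
\qquad(g\in L,\ m\ge1).
\]
Thus, if $\hinf(\psi)<\infty$, then $L$ is of type R by
Lemma~\ref{trace}.
\end{proof}

\begin{corollary}\label{nil}
If $\phi$ is a continuous endomorphism of a connected, simply connected
nilpotent Lie group $G$, then $\hinf(\phi)=\log\Lambda(d\phi)$.
\end{corollary}

\begin{proof}
The subgroups $\phi^k(G)$ are closed and of type R, and they have no
nontrivial compact subgroups. Thus $L=\phi^k(G)$ for large $k$, and
$d\psi$ has the same nonzero eigenvalues as $d\phi$.
\end{proof}

\begin{example}
The automorphism $(u,v,w)\mapsto(4u,v/2,2w)$ of the Heisenberg group has
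coarse entropy $\log8$, which agrees with Bowen's entropy. The map
$(u,\zeta)\mapsto(2u,\zeta^3)$ of the cylinder $\R\times\mathbb S^1$ has
coarse entropy $\log2$, while Bowen's entropy is $\log6$. Every
automorphism of the group Sol has infinite coarse entropy.
\ee

\section{Finitely generated groups}

In this section $G$ is a finitely generated group. By
Theorem~\ref{vol}, $\hinf(\phi)$ is the supremum over finite sets $B$ of
the exponential growth rates of $|T_n(B)|$, or equivalently of
$|B\phi(B)\cdots\phi^{n-1}(B)|$. The first two lemmas need no further
assumption on the group.

\begin{lemma}\label{amen}
If $\phi$ is injective and $\hinf(\phi)<\infty$, then $\phi(G)$ has
finite index and $G$ is amenable.
\end{lemma}

\begin{proof}
We have $T_{n+1}(B)=\phi(T_n(B))B$. If the elements of $B$ lie in
distinct right cosets of $\phi(G)$, this gives $|T_n(B)|=|B|^n$, so
$\log|B|\le\hinf(\phi)$. If $G$ is not amenable, then by F{\o}lner's
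criterion there is a finite set $B_0$ with $|EB_0|\ge2|E|$ for all
finite $E$. Then $|T_n(B_0^j)|\ge2^{jn}$ for every $j$, so
$\hinf(\phi)=\infty$.
\end{proof}

The next lemma is a quantitative relative of Milnor's
argument~\cite{Mi} that subexponential growth forces the commutator
subgroup to be finitely generated. It uses the invariant of Bieri,
Neumann and Strebel (\cite{BNS}; see also~\cite{St}). Fix a finite
symmetric generating set $S$. Let $\Sigma(G)$ be the set of nonzero
homomorphisms $\chi:G\to\R$ for which $\{\chi\ge0\}$ spans a connected
subgraph of the Cayley graph. This set does not depend on $S$. The group
$[G,G]$ is finitely generated if and only if every nonzero $\chi$
belongs to $\Sigma(G)$. If $H$ has finite index in $G$, then
$\chi\in\Sigma(G)$ if and only if $\chi|_H\in\Sigma(H)$.

\begin{lemma}\label{comm}
If $\phi$ is injective and $\hinf(\phi)<\infty$, then $[G,G]$ is
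finitely generated.
\end{lemma}

\begin{proof}
Suppose that there is a nonzero $\chi\notin\Sigma(G)$. Since $\phi(G)$
has finite index, all the homomorphisms $\chi_i=\chi\circ\phi^i$ are
nonzero and lie outside $\Sigma(G)$. Put $\nu_i=\max_S\chi_i>0$, and
choose $t_i\in S$ with $\chi_i(t_i)=\nu_i$.

There is $s_i\in S$ such that
\begin{equation}\label{cut}
t_i\text{ and }s_it_i\text{ are not joined by a path in }
\{\chi_i>\min(0,\chi_i(s_i))\}.
\end{equation}
This is the standard criterion for $\Sigma(G)$, and we recall the
argument. Otherwise there is $\eps>0$ such that every edge $(g,gs)$ can
be replaced by a path from $gt_i$ to $gst_i$ on which the minimum of
$\chi_i$ is larger by at least $\eps$. Take a path between two points of
$\{\chi_i\ge0\}$, make these replacements, and reconnect the endpoints
by $t_i$-edges. Repeating this, we get a path in $\{\chi_i\ge0\}$,
contrary to $\chi_i\notin\Sigma(G)$.

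Let $C$ be the largest word length of $\phi(s)$, $s\in S$. Then
$\nu_{i+1}\le C\nu_i$. Fix $\ell$ and $n$. Put $w_n=e$, and for
$i=n-1,\dots,0$ consider the elements
\[
w_i=(s_i^{\eps_1}t_i^2)\cdots(s_i^{\eps_\ell}t_i^2)\,t_i^{2C}
\phi(w_{i+1}),\qquad\eps_1,\dots,\eps_\ell\in\{0,1\},
\]
with a new choice of exponents for each $i$. We show by downward
induction that $w_i$ is joined to $e$ in $\{\chi_i\ge-\nu_i\}$, and that
it determines all the exponents chosen so far.

Apply $\phi$ to the path for $w_{i+1}$, and connect consecutive vertices
by paths of length at most $C$. This joins $e$ to $\phi(w_{i+1})$ in
$\{\chi_i\ge-2C\nu_i\}$. Hence $v=t_i^{2C}\phi(w_{i+1})$ is joined to
$e$ in $\{\chi_i\ge0\}$. Along a block $s_i^{\eps}t_i^2$ the value of
$\chi_i$ drops by at most $\nu_i$, and at the end of the block it is
larger than at the beginning. Thus any product of blocks followed by $v$
is joined to $e$ in $\{\chi_i\ge-\nu_i\}$. In particular this holds for
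$w_i$.

Suppose that two expressions with different
$(\eps_1,\dots,\eps_\ell)$ give the same $w_i$. After cancelling the
common initial blocks we get $t_i^2u=s_it_i^2u'$, where $u$ and $u'$ are
joined to $e$ in $\{\chi_i\ge-\nu_i\}$. This element is joined to $t_i$
in $\{\chi_i\ge\nu_i\}$ and to $s_it_i$ in
$\{\chi_i\ge\chi_i(s_i)+\nu_i\}$, which contradicts~\eqref{cut}. So
$w_i$ determines $(\eps_1,\dots,\eps_\ell)$ and, as $\phi$ is injective,
also $w_{i+1}$. This completes the induction.

If $B$ is the ball of radius $3\ell+2C$, we have found $2^{\ell n}$
elements of $B\phi(B)\cdots\phi^{n-1}(B)$. Hence
$\hinf(\phi)\ge\ell\log2$ for every $\ell$, a contradiction.
\end{proof}

The intersection of all subgroups of $G$ of index at most $j$ has finite
index and is invariant under every endomorphism. Therefore every
subgroup of finite index contains an invariant one of finite index.

\begin{lemma}\label{ea}
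If $G$ is elementary amenable, $\phi$ is injective and
$\hinf(\phi)<\infty$, then $G$ is virtually nilpotent.
\end{lemma}

\begin{proof}
We first show that $G$ is virtually polycyclic. Let $\mathcal X_0$
consist of the trivial group. Let $\mathcal X_{\alpha+1}$ consist of the
groups having a normal subgroup that is locally in $\mathcal X_\alpha$,
with finitely generated virtually abelian quotient. At limit ordinals
take unions. Every elementary amenable group lies in one of these
classes~\cite[Section~3]{KLM}, so we can use transfinite induction.

Let $G\in\mathcal X_{\alpha+1}$, with normal subgroup $N$ as above.
Choose an invariant subgroup $H$ of finite index whose image in $G/N$ is
abelian. By Lemmas~\ref{basic}~(a) and~\ref{comm}, the invariant
subgroup $[H,H]\subset N$ is finitely generated, so it belongs to
$\mathcal X_\alpha$. The restriction of $\phi$ to it has finite entropy.
By induction $[H,H]$ is virtually polycyclic, and hence so is $G$.

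Passing to a subgroup of finite index, we may now assume that $G$ is
polycyclic. Consider a factor of its derived series, modulo torsion, and
identify it with $\Z^q$. Let $D$ and $M_g$ be the matrices induced on it
by $\phi$ and by conjugation by $g\in G$. Lemma~\ref{amen}, applied to
the corresponding term of the derived series, shows that $\det D\ne0$.
Since $\Z^q$ is cocompact in $\R^q$, Lemma~\ref{basic} and (E3) give
$\log\Lambda(M_gD^m)\le m\hinf(\phi)$. By Lemma~\ref{trace} and
Kronecker's theorem, all eigenvalues of $M_g$ are roots of unity.

We finish as in Wolf's theorem~\cite{W}. By the Lie--Kolchin--Mal'cev
theorem, a subgroup of finite index acts on every factor by matrices
that are triangular in a suitable complex basis. The diagonal characters
have finite images, because the subgroup is finitely generated. Thus a
smaller subgroup of finite index acts unipotently on each factor modulo
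torsion, and trivially on the torsion. This subgroup is nilpotent.
\end{proof}

For an arbitrary endomorphism $\phi$, put
$\bar G=G/\bigcup_k\ker\phi^k$. The induced endomorphism of $\bar G$ is
injective. If $\bar G$ is virtually nilpotent, it has an invariant
torsion-free nilpotent subgroup of finite index. By Mal'cev's theorems
(see~\cite[Chapter~II]{R}), this subgroup is a cocompact lattice in a
simply connected nilpotent Lie group, and its endomorphism extends to a
continuous endomorphism $\psi$ of that Lie group.

\begin{theorem}\label{fg}
Let $\phi$ be an endomorphism of a finitely generated group $G$ that is
elementary amenable or linear over some field. Then
\[
\hinf(\phi)=\begin{cases}
\log\Lambda(d\psi)&\text{if $\bar G$ is virtually nilpotent},\\
\infty&\text{otherwise}.
\end{cases}
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{basic}~(d) we may compute the entropy on $\bar G$. The
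first case then follows from Lemma~\ref{basic}~(a) and
Corollary~\ref{nil}.

Assume that $\hinf(\phi)<\infty$. By Lemma~\ref{ea}, it is enough to
show that $\bar G$ is elementary amenable. This class is closed under
quotients, so it remains to consider $G\subset\GL_q(\mathbb F)$. The
homomorphisms $G\to\GL_q(\mathbb F)$ that kill $\ker\phi^k$ form a
Zariski closed set. These sets decrease with $k$, so they stabilize. The
$k$th set contains $\phi^k$, and therefore the kernels stabilize as
well. Thus $\bar G\cong\phi^k(G)$ is linear. By Lemma~\ref{amen} it is
amenable, so by the Tits alternative~\cite{T} it is virtually solvable.
\end{proof}

\begin{remark}
Let $f$ be a continuous self-map of a closed Riemannian manifold, and
let $\tilde f$ be a lift to the universal cover. Then $\tilde f$ is
controlled, and $\tilde f(gx)=\phi(g)\tilde f(x)$ for an endomorphism
$\phi$ of the deck group. Applying (E1) to an orbit map, we get
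$\hinf(\tilde f)=\hinf(\phi)$. Thus Theorem~\ref{fg} computes
$\hinf(\tilde f)$ whenever the fundamental group is linear or elementary
amenable.
\end{remark}

\section{Exponential growth and zero entropy}

Theorem~\ref{fg} cannot hold verbatim for all finitely generated groups,
since the identity of a group of intermediate growth~\cite{Gr1} has
coarse entropy zero. One could still hope that exponential growth forces
all automorphisms to have infinite entropy. We will show that it does
not even force the entropy to be positive.

The framework of the construction is known. Actions on rooted trees with
contracting sections go back to Grigorchuk~\cite{Gr1}, permutational
wreath products were used to control growth by Bartholdi and
Erschler~\cite{BE}, and actions built around the infinite dihedral group
by Nekrashevych~\cite{N}. Estimating growth by counting traverses is the
method of Bartholdi, Nekrashevych and Zheng~\cite{BNZ}. What we add is a
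family of finite graphs that one dihedral word traverses freely, but
that are rarely traversed by words with a steady drift in an extra
generator.

Let
\[
W=\langle x,y,z,t\mid
x^2,\ y^2,\ z^2,\ [t,xtx],\ [t,yty],\ [z,x],\ [z,t]\rangle,
\]
and let $\deg:W\to\Z$ be the exponent sum of $t$. We call
$x,y,z,t,t^{-1}$ \emph{letters}. The subgroups $P=\langle x,z,t\rangle$
and $P'=\langle y,t\rangle$ are virtually abelian. A word of length
$\ell$ in the letters of $P$ or of $P'$ equals, respectively,
\begin{equation}\label{nf}
t^i(xtx)^jx^\eps z^{\eps'}\quad\text{or}\quad t^i(yty)^jy^\eps,
\qquad|i|+|j|\le\ell,\quad\eps,\eps'\in\{0,1\}.
\end{equation}

\begin{definition}
A \emph{filter} is a finite set $Y$ with a right action of $W$ and two
distinct points $p,q$, such that $z$ acts trivially, $P$ fixes $p$, $P'$
fixes $q$, and $p,q$ lie in the same $\langle x,y\rangle$-orbit.
\end{definition}

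For $v\in Y$ we define the \emph{section} $g|_v\in W$ as follows. Put
$t^{\pm1}|_v=t^{\pm1}$ for all $v$, and $x|_p=x$, $z|_p=z$, $y|_q=y$.
All other sections of letters are trivial. Extend this to words by the
rule $(gg')|_v=g|_v\,g'|_{vg}$. A defining relator in the letters of $P$
has itself as its section at $p$, and has trivial sections elsewhere.
The same holds for $P'$ and $q$. Thus sections are well defined on $W$,
and $\deg(g|_v)=\deg g$. The \emph{portrait} of $g$ consists of the
permutation of $Y$ defined by $g$ and the family of its sections. It is
the image of $g$ under a homomorphism
$W\to W^Y\rtimes\operatorname{Sym}(Y)$.

Reading a word letter by letter from a point of $Y$, we get a
\emph{trajectory}. A \emph{traverse} is the part of a trajectory between
two consecutive visits to $\{p,q\}$, provided that these visits are to
different points. The number of traverses of a word is the total over
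all starting points.

Fix a finite set $F\subset W$ of elements of degree $1$. Represent each
of them by a word, and call these words \emph{steps}. Let $k$ be an
upper bound for their lengths. We want a filter in which concatenations
of steps have few traverses. For a large integer $A$, put
\[
\Delta=k(A+2),\qquad m=(A+1)\Delta,\qquad Q=A^7,\qquad n=Q^2.
\]
Let $\mathcal P$ be the set of primes not exceeding $Q$. As $A$ is
large, we have $|\mathcal P|\ge A^6$ and $2m\le4kA^2$.

Let the letters act on $O=\{1,\dots,2m\}$ as follows. The letter $x$
swaps $2i-1$ and $2i$. The letter $y$ swaps $2i$ and $2i+1$ for $i<m$,
and it swaps $2m$ and $1$. The other letters act trivially. This makes
$O$ a cycle, and we call the edge between $2m$ and $1$ the \emph{gate}.
The \emph{depth} of $c\in O$ is $\min(c,2m+1-c)$.

A \emph{type} is a pair $(a,M)$ with $a\in\{1,\dots,A\}$ and
$M\in\mathcal P$. For this type, a vertex of $O$ is \emph{active} if its
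depth is larger than $a\Delta$. The active vertices form a nonempty arc
opposite the gate. Define $\sigma:\Z/M\to\Z$ by $\sigma(0)=1$,
$\sigma(1)=-1$, and $\sigma=0$ elsewhere. The \emph{model} of type
$(a,M)$ is the following action of the letters on
$O\times\Z/M\times\Z$. The letters $x,y,z$ act only on the first
coordinate, except that at the gate $y$ swaps
\begin{equation}\label{gate}
(2m,\theta,l)\quad\text{and}\quad(1,\theta,l+\sigma(\theta)).
\end{equation}
The letter $t$ sends $(c,\theta,l)$ to $(c,\theta+1,l)$ if $c$ is
active, and fixes it otherwise. We call $l$ the \emph{level}.

\begin{lemma}\label{model}
Let $\omega$ be a concatenation of $n$ steps, and let
$D_{a,M}(c,\theta)$ be the change of level when $\omega$ is applied to
$(c,\theta,l)$ in the model of type $(a,M)$. Then the average over all
types of $\sum_{c,\theta}|D_{a,M}(c,\theta)|$ is at most $28k^2n/A$.
\end{lemma}

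\begin{proof}
Fix $a$ and $c$, and follow the trajectory of $c$ in $O$. Its
\emph{clock} is the exponent sum of the letters $t^{\pm1}$ read so far
at active vertices. A crossing of the gate at clock value $j$ changes
the level by $\pm\sigma(\theta+j)$, where the sign depends on the
direction of the crossing. An \emph{excursion} is the part of the
trajectory between two consecutive crossings. The excursions that meet
the active arc divide the crossings into groups. Within a group the
clock is constant and the directions alternate. Therefore
\begin{equation}\label{sum}
D_{a,M}(c,\theta)=\sum_r e_r\,\sigma(\theta+j_r),\qquad
e_r\in\{-1,0,1\},\quad|j_r|\le kn,
\end{equation}
where $r$ runs over at most $kn$ groups, and $e_r,j_r$ do not depend on
$M$ or $\theta$. Call the $r$th group \emph{new} if $j_r>j_{r'}$ for all
$r'<r$, and \emph{old} otherwise. We estimate the contributions of the
two kinds separately.

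Consider an excursion that meets the active arc. Since $\Delta>k$, a
step during which the trajectory visits this arc contains no crossing.
A step spent entirely in the arc advances the clock by exactly $1$, and
a step spent entirely outside it does not change the clock. Call the
remaining steps \emph{mixed}. Each of them decreases the clock by at
most $k$. Call the excursion \emph{shallow} if its maximal depth lies in
$(a\Delta,(a+1)\Delta]$. If it is not shallow, it spends at least
$\Delta$ consecutive letters in the arc, and hence at least $A$ full
steps. Thus in either case the clock advances by at least
$A(1-\beta)$, where
\[
\beta=\mathbf 1_{\text{shallow}}+\frac kA\cdot
(\text{number of mixed steps in the excursion}).
\]
If the group $r$ is new and the groups $r+1,\dots,r+i$ are old, then
$j_{r+i}\le j_r$. Hence the sum of $\beta$ over the $i$ excursions
between them is at least $i$. It follows that the number of old groups
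is at most the sum of all the numbers $\beta$.

Now let $c$ vary. Each letter permutes $O$, so it moves at most two
trajectories across any given edge. Looking at the gate, we see that
there are at most $2kn$ excursions in total. Each of them is shallow for
at most one $a$. Looking at the two edges that leave the active arc, we
see that for each $a$ there are at most $4kn$ mixed steps in total.
Therefore the number of old groups, summed over $c$ and averaged over
$a$, is at most $(2kn+4k^2n)/A\le6k^2n/A$. Since
$\sum_\theta|\sigma(\theta)|=2$, the old groups contribute at most
$12k^2n/A$ to our average.

Fix $a$ and $c$ again. Let $g_M(\theta)$ be the part of~\eqref{sum}
coming from the new groups, and put
$f(\xi)=\sum_{r\text{ new}}e_r\exp(2\pi ij_r\xi)$. The Fourier transform
of $\sigma$ on $\Z/M$ vanishes at $0$ and has modulus at most $2$. By
the Cauchy--Schwarz inequality and Parseval's identity,
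\[
\Bigl(\sum_\theta|g_M(\theta)|\Bigr)^2\le M\sum_\theta|g_M(\theta)|^2
\le4\sum_{b=1}^{M-1}|f(b/M)|^2.
\]
The large sieve inequality~\cite{MV} says that if the frequencies of a
trigonometric polynomial $f$ lie among $I$ consecutive integers, then
\[
\sum_{M\le Q}\ \sum_{\substack{1\le b\le M\\\gcd(b,M)=1}}|f(b/M)|^2
\le(I+Q^2)\int_0^1|f|^2.
\]
The frequencies $j_r$ of the new groups are distinct, so the right-hand
side is at most $(2kn+1+n)kn\le4k^2n^2$. Hence the average of
$\sum_\theta|g_M(\theta)|$ over $M\in\mathcal P$ is at most
$4kn/\sqrt{|\mathcal P|}\le4kn/A^3$. Summing over the $2m\le4kA^2$
values of $c$, we see that the new groups contribute at most
$16k^2n/A$.
\end{proof}

A given word may move quickly in a few of the models, but not in most of
them. We therefore connect all the models in series.

\begin{lemma}\label{trav}
For every large $A$ there is a filter $Y$ with $|Y|\le A^{55}$, in which
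every concatenation of $N$ steps has at most $66k^2N/A$ traverses.
\end{lemma}

\begin{proof}
Let $\rho=A|\mathcal P|$ be the number of types, and put $L=n^2mQ$ and
$Z=\rho L$. Divide the levels $1,\dots,Z$ into $\rho$ blocks of $L$
consecutive levels, one block for each type. Let $Y$ consist of a point
$p$, which has level $0$, and of the triples $(c,\theta,l)$ with
$c\in O$, $1\le l\le Z$ and $\theta\in\Z/M$, where $(a,M)$ is the type
of $l$. Then $|Y|\le1+2mQZ\le1+2m^2A^{50}\le A^{55}$.

The letters act on the triples as in the models. Rule~\eqref{gate}
changes the level only for $\theta=0,1$, so it also makes sense between
adjacent blocks. It leaves $y$ undefined at four points:
\[
(1,0,1),\qquad(2m,0,Z),\qquad(2m,1,1),\qquad(1,1,Z).
\]
Let $y$ swap the first of them with $p$ and fix the other three. Let
$x,z,t$ fix $p$, and put $q=(2m,0,Z)$.

We check that this is a filter. The letters $x,y$ are involutions and
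$z$ is trivial. The letter $t$ rotates each fiber
$\{c\}\times\Z/M\times\{l\}$, and $x$ permutes the fibers preserving
$\theta$. So does $y$, outside the $y$-invariant set consisting of $p$
and the points with $c\in\{1,2m\}$, and on that set $t$ is trivial.
Hence $xtx$ and $yty$ fix $p$ and rotate each fiber, so they commute
with $t$. Finally, $P$ fixes $p$, $P'$ fixes $q$, and the points with
$\theta=0$ form an $\langle x,y\rangle$-path from $p$ to $q$.

Let $\omega$ be a concatenation of $n$ steps. Each letter changes the
level by at most $1$. Thus, if the levels $l\pm kn$ lie in the block of
$l$, then $\omega$ moves the points of level $l$ as in the model. There
are at most $1+\rho\cdot2kn\cdot2mQ\le5\rho knmQ$ other points. Writing
$l(v)$ for the level of $v$, we get from Lemma~\ref{model}
\begin{equation}\label{flux}
\sum_{v\in Y}|l(v\omega)-l(v)|\le Z\,\frac{28k^2n}A+5\rho k^2n^2mQ
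=Z\Bigl(\frac{28k^2n}A+5k^2\Bigr)\le\frac{33k^2nZ}A.
\end{equation}

Cut a concatenation of $N$ steps into $\lfloor N/n\rfloor$ windows of
$n$ steps and a shorter remainder. A traverse changes the level by $Z$.
The incomplete windows at its two ends account for at most $2kn\le Z/2$
of this change. Thus the absolute changes of level over the full windows
inside the traverse add up to at least $Z/2$. At the beginning of each
window the trajectories occupy every point of $Y$ exactly once. By
\eqref{flux}, the number of traverses is at most
\[
\frac2Z\cdot\frac Nn\cdot\frac{33k^2nZ}A=\frac{66k^2N}A.\qedhere
\]
\end{proof}

\begin{lemma}\label{port}
For every finite set $F\subset W$ of elements of degree $1$ and every
$\eps>0$, there is a filter on which, for all large $N$, the products of
$N$ elements of $F$ have at most $e^{\eps N}$ distinct portraits.
\end{lemma}

\begin{proof}
Take $Y$ from Lemma~\ref{trav}, and consider a concatenation of $N$
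steps. Its section at $v$ is obtained by deleting letters. The letters
$x,z$ are kept only when the trajectory of $v$ is at $p$, and the letter
$y$ only when it is at $q$. Thus, if this trajectory has $\tau$
traverses, the section splits into at most $\tau+2$ subwords,
alternately in $P$ and $P'$, beginning with a possibly empty one in $P$.
All the sections together have at most
$J=\lceil66k^2N/A\rceil+2|Y|$ such subwords, of total length at most
$kN|Y|$.

Write these subwords in the form~\eqref{nf}. The portrait is determined
by a permutation of $Y$, the number of subwords for each $v$, at most
$4J$ signs and binary exponents, and $2J$ nonnegative integers with sum
at most $kN|Y|$. Hence the number of portraits is at most
\[
|Y|!\,(J+1)^{|Y|}\,16^J\binom{kN|Y|+2J}{2J}.
\]
As $J\ge N/A$, the binomial coefficient is at most
$\bigl(e(1+kA|Y|)\bigr)^{2J}$. So the exponential growth rate in $N$ is
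at most
\[
\frac{66k^2}A\bigl(\log16+2+2\log(1+kA^{56})\bigr),
\]
which is less than $\eps$ if $A$ is large.
\end{proof}

\begin{theorem}\label{zero}
There is a finitely generated group $G$ of exponential growth with an
automorphism $\phi$ such that $\hinf(\phi)=0$.
\end{theorem}

\begin{proof}
Let $F_1\subset F_2\subset\dots$ be finite sets whose union is the set
of all elements of $W$ of degree $1$. We choose filters $Y_1,Y_2,\dots$
inductively. Let $X_0$ be a single point $u$, with $g|_u=g$. On
$X_j=X_{j-1}\times Y_j$ define an action of $W$ and sections by
\[
(u,v)g=(ug,\,v\cdot g|_u),\qquad g|_{(u,v)}=(g|_u)|_v.
\]
Portraits on $X_j$ are defined as before. Given $X_{j-1}$, the set
$F'=\{g|_u:g\in F_j,\ u\in X_{j-1}\}$ is finite and consists of elements
of degree $1$. Let $Y_j$ be the filter given by Lemma~\ref{port} for
$F'$ and $\eps=1/(j|X_{j-1}|)$.

Let $N_j$ be the normal subgroup of elements with trivial portrait on
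$X_j$. We have $N_j\subset N_{j+1}\subset\ker\deg$. Put
\[
\Gamma=W\Big/\bigcup_jN_j,\qquad G=\ker(\deg:\Gamma\to\Z),\qquad
\phi(g)=t^{-1}gt.
\]

The group $G$ is finitely generated. Indeed, the kernels of $\deg$ on
the virtually abelian groups $P$ and $P'$ are finitely generated and
normalized by $t$. The subgroup they generate contains $x,y,z$ and is
normalized by $t$, so it is the whole kernel of $\deg$ on $W$.

Next we compute the entropy. The portrait on $X_j$ of a product of $N$
elements of $F_j$ is determined by a permutation of $X_{j-1}$ and the
portraits on $Y_j$ of $|X_{j-1}|$ products of $N$ elements of $F'$.
Therefore, for large $N$, there are at most $|X_{j-1}|!\,e^{N/j}$ such
products in $\Gamma$. Every finite set of elements of degree $1$ lies in
$F_j$ for all large $j$. Hence
\begin{equation}\label{sub}
\lim_{N\to\infty}\frac1N\log|F^N|=0
\end{equation}
for every nonempty finite set $F\subset\Gamma$ of elements of degree
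$1$. For finite $B\subset G$ we have $T_N(B)=t^{-N}(tB)^N$, so
$\hinf(\phi)=0$ by Theorem~\ref{vol}.

It remains to estimate the growth of $G$. Put $w=xy$. In a filter, the
$\langle x,y\rangle$-orbit of $p$ is a path with some number
$\ell\ge2$ of vertices, with an $x$-loop at $p$ and a $y$-loop at $q$.
Following this path, we see that $p$ has period $\ell$ under $w$ and
that $w^\ell|_p=w$. Consequently, the point $p_j=(p,\dots,p)\in X_j$ has
period at least $2^j$ under $w$. The element $w^izw^{-i}$ acts trivially
on $X_j$. Its section at $p_jw^{-i}$ is a conjugate of $z$, which is
nontrivial in $W$, and all its other sections are trivial. Thus the
$2^N$ elements
\[
z^{\eps_0}w\,z^{\eps_1}w\cdots z^{\eps_{N-1}}w
=\Bigl(\prod_{i=0}^{N-1}w^iz^{\eps_i}w^{-i}\Bigr)w^N,\qquad
\eps_i\in\{0,1\},
\]
have distinct portraits on $X_j$ whenever $2^j\ge N$. Since the
subgroups $N_j$ increase, these elements are distinct in $G$. They are
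words of length at most $3N$ in $x,y,z$, so $G$ has exponential growth.
\end{proof}

In particular, a Cayley graph can have a bi-Lipschitz bijection of its
vertex set with coarse entropy zero, although all its isometries have
infinite coarse entropy. By Lemma~\ref{amen} and Theorem~\ref{fg}, the
group $G$ is amenable, but neither elementary amenable nor linear.

A cancellative semigroup of subexponential growth satisfies the Ore
condition, so it has a group of quotients. Grigorchuk~\cite{Gr2} proved
that if the semigroup has polynomial growth, then so does this group. He
asked~\cite[Problem~5]{Gr3} whether in the subexponential case the group
can grow faster than the semigroup, and whether it can even grow
exponentially. The answer to both questions is yes.

\begin{corollary}\label{semi}
There is a cancellative semigroup with four generators and
subexponential growth whose group of quotients has exponential growth.
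\end{corollary}

\begin{proof}
Take the subsemigroup of $\Gamma$ generated by $t,xt,yt,zt$. It has
subexponential growth by~\eqref{sub}. It generates $\Gamma$ as a group,
so $\Gamma$ is its group of quotients. Since $\Gamma$ contains $G$, it
has exponential growth.
\end{proof}

\end{document}
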